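# Epivalences for iterated recollements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Le proved that the middle category of a recollement admits an epivalence, with square-zero kernel, to the comma category of the gluing functor. We treat any finite number $n$ of strata. We give a necessary and sufficient condition on the gluing functors for their theorem to remain true. Without this condition, we obtain an epivalence to a category built from the comma category by at most $n-2$ twists by derivations. This bound is optimal for the construction. Already for $n=3$, no target built from the gluing data alone works in general.

## 1. Introduction

All functors are additive. An *epivalence* is a full, dense functor that reflects isomorphisms. We assume no enhancement, no infinite coproducts and no idempotent completeness.

### 1.1. Known results

Consider a recollement of $\mathcal T$ by $\mathcal T'$ and $\mathcal T''$, with adjoint triples $(i_\lambda,i,i_\rho)$ and $(j_\lambda,j,j_\rho)$. The main theorem of Chen and Le [CL, Theorems A and 3.1] gives an epivalence
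$$\mathcal T\longrightarrow(i_\rho j_\lambda\downarrow\mathcal T')$$
whose kernel has square zero. Closely related results of Drozd [D, Theorem 1.1] and Burban–Drozd [BD, Proposition 7.2] require no gluing functor.

These results concern two pieces. Iterating them does not give a description in terms of the strata, because the next gluing functor need not factor through the previous comma category. For more pieces there are reconstruction theorems for stable $\infty$-categories [AMR], which use all higher coherences.

There is also a realization theory for homological functors to abelian categories. Beligiannis [Be] relates Brown representability for morphisms to global dimension at most one. Bentmann and Meyer [BM], following Bousfield and Wolbert, classify objects of projective dimension two under a parity assumption. Obstruction theories and interpolating towers appear in [BKS, Appendix A], [Bi] and [MR].

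### 1.2. Setting

A *stratification* of a triangulated category $\mathcal T$ is a sequence of strictly full triangulated subcategories $\mathcal T_1,\dots,\mathcal T_n$, with $n\ge2$, such that:

* **(R1)** each inclusion $\mathcal T_a\subseteq\mathcal T$ has a right adjoint $r_a$, with counit $\varepsilon_a\colon r_aX\to X$;
* **(R2)** $\mathcal T(\mathcal T_a,\mathcal T_b)=0$ for $a<b$;
* **(R3)** if $r_aX=0$ for all $a$, then $X=0$.

Every iterated recollement gives one. Indeed, let $\mathcal T=\mathcal Z_0\supseteq\dots\supseteq\mathcal Z_n=0$ be triangulated subcategories such that each inclusion has both adjoints, and put $\mathcal T_a=\mathcal Z_{a-1}\cap{}^\perp\mathcal Z_a$.

The *gluing data* consist of the strata $\mathcal T_a$ together with
$$F_{ba}=r_b|_{\mathcal T_a}\quad(a<b),\qquad \mu_{cba}=r_c\varepsilon_b\colon F_{cb}F_{ba}\to F_{ca}\quad(a<b<c).$$

An object $M$ of the *comma category* $\mathcal C$ consists of objects $M_a\in\mathcal T_a$ and morphisms $m_{ba}\colon F_{ba}M_a\to M_b$ satisfying
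$$m_{cb}\circ F_{cb}(m_{ba})=m_{ca}\circ\mu_{cba}.$$
Morphisms are compatible families. Define
$$\Phi\colon\mathcal T\to\mathcal C,\qquad X\mapsto(r_aX,\ r_b\varepsilon_a),$$
and let $K$ be the ideal of morphisms killed by $\Phi$.

For a recollement, take $\mathcal T_1=\operatorname{Im}j_\lambda$ and $\mathcal T_2=\operatorname{Im}i$. Then $\mathcal C$ and $\Phi$ are exactly those of [CL].

We give $\mathcal C$ the exact structure whose conflations are the componentwise split short exact sequences. All Ext groups in $\mathcal C$ refer to this structure, and $d$ denotes its global dimension. It depends only on the gluing data.

### 1.3. New results

For $a<c$ and $A\in\mathcal T_a$, consider the complex in $\mathcal T_c$
$$\bigoplus_{a<b<b'<c}F_{cb'}F_{b'b}F_{ba}A\xrightarrow{\ \partial\ }\bigoplus_{a<b<c}F_{cb}F_{ba}A\xrightarrow{\ \mu\ }F_{ca}A.\tag{$*$}$$
Here $\partial$ is $\mu_{cb'b}F_{ba}-F_{cb'}\mu_{b'ba}$ on the summand indexed by $(b,b')$.

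**Theorem 1.** *For any stratification, the following are equivalent.*

1. *$\Phi$ is an epivalence.*
2. *$\Phi$ is full.*
3. *$\Phi X\cong\Phi Y$ implies $X\cong Y$.*
4. *$K^2=0$.*
5. *$d\le1$.*
6. *In every complex $(*)$, $\mu$ is a weak cokernel of $\partial$: every morphism $g$ of $\mathcal T_c$ with $g\partial=0$ factors through $\mu$.*

For $n=2$, condition 6 is vacuous, and we recover the theorem of Chen and Le. For $n=3$, it says that $F_{32}F_{21}A\to F_{31}A$ is a split monomorphism for every $A$.

For the unconditional result we use bimodule problems with a derivation, as in [CB]. Let $D$ be a bimodule over an additive category $\mathcal B$. A *derivation* consists of additive maps $\kappa\colon\mathcal B(B,B')\to D(B,B')$ with $\kappa(gf)=g\kappa(f)+\kappa(g)f$.

The *twist* $\operatorname{Tw}(\mathcal B,D,\kappa)$ has objects $(B,\delta)$ with $\delta\in D(B,B)$. Its morphisms $(B,\delta)\to(B',\delta')$ are the morphisms $f\colon B\to B'$ with
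$$\kappa(f)=\delta'f-f\delta .$$

Put $E_k(M,N)=\operatorname{Ext}^{k+1}(\Sigma^kM,N)$.

**Theorem 2.** *For any stratification, $m=\max(d,1)$ is at most $n-1$. There are faithful functors*
$$\cdots\to\mathcal C_3\to\mathcal C_2\to\mathcal C_1\simeq\mathcal C$$
*and compatible lifts $\Phi_k\colon\mathcal T\to\mathcal C_k$ of $\Phi$ with the following properties.*

1. *$\Phi_m$ is an epivalence, and $K^{m+1}=0$. Moreover, $\Phi_k$ is dense for $k\ge d-1$.*
2. *Each object of $\mathcal C_k$ over $M\in\mathcal C$ has an obstruction class in $\operatorname{Ext}^{k+2}(\Sigma^kM,M)$. If $\mathcal C_k^0$ is the full subcategory where it vanishes, there is an equivalence over $\mathcal C_k$*
$$\mathcal C_{k+1}\simeq\operatorname{Tw}(\mathcal C_k^0,D_k,\kappa_k).$$
*Here $D_k$ is a quotient bimodule of $E_k$, and $D_1=E_1$.*

*In particular, suppose $d\le2$, as always happens for three strata. Then $\Phi$ is dense and lifts to an epivalence*
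$$\mathcal T\longrightarrow\operatorname{Tw}\bigl(\mathcal C,\operatorname{Ext}^2(\Sigma-,-),\kappa\bigr).$$

The derivations use information from $\mathcal T$ beyond the gluing data. The first part of the next theorem shows that this is unavoidable.

**Theorem 3.**

1. *There are two triangulated categories with three strata and isomorphic gluing data such that no additive category receives an epivalence from both.*
2. *For four strata, $\Phi$ need not be dense.*
3. *For each $n$ there is a stratification for which $K^{n-1}\ne0$ and no $\Phi_k$ with $k<n-1$ is full.*

The proof of Theorem 2 adapts the method of Postnikov systems from [BKS, MR]. We apply it to the exact category $\mathcal C$, whose dimension is bounded by $n-1$ however complicated the strata are. The categories of pairs in [BM] are twists with $\kappa=0$. Allowing a derivation removes the need for parity, and we use this to prove the converse implications in Theorem 1.

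## 2. Homological algebra in the comma category

We often write $\bar X=\Phi X$ and $\bar u=\Phi u$.

Pullbacks of split epimorphisms and pushouts of split monomorphisms exist in each $\mathcal T_a$ and are preserved by additive functors. Hence the componentwise split sequences form an exact structure on $\mathcal C$, and every componentwise split epimorphism is a deflation.

The $r_a$ are triangle functors and their counits are compatible with $\Sigma$. Thus $\Sigma$ acts componentwise as an exact autoequivalence of $\mathcal C$, and $\Phi\Sigma\cong\Sigma\Phi$.

Let $\mathcal P\subseteq\mathcal T$ consist of the objects isomorphic to $A_1\oplus\dots\oplus A_n$ with $A_a\in\mathcal T_a$. For $A\in\mathcal T_a$, let $S_aA\in\mathcal C$ have component $A$ at $a$ and zero elsewhere.

**Lemma 4.**

1. *$\Phi$ reflects isomorphisms.*
2. *For $P\in\mathcal P$, the object $\bar P$ is projective and $\mathcal T(P,X)\to\mathcal C(\bar P,\bar X)$ is bijective.*
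3. *Every object of $\mathcal C$ admits a deflation from some $\bar P$ with $P\in\mathcal P$, and $d\le n-1$.*
4. *Every projective of $\mathcal C$ is isomorphic to such a $\bar P$. If $\bar X$ is projective, then $X\in\mathcal P$.*
5. *Let $Q\xrightarrow{s}X\to Y\to\Sigma Q$ be a triangle such that $\bar s$ is a deflation followed by an inflation. Then it induces a conflation $\operatorname{coker}\bar s\to\bar Y\to\Sigma\ker\bar s$.*

*Proof.* (1) Apply (R3) to a cone.

(2) For $A\in\mathcal T_a$, the component $(\bar A)_b$ is $0$, $A$ or $F_{ba}A$ according as $b<a$, $b=a$ or $b>a$. Taking the $a$-component gives a bijection
$$\mathcal C(\bar A,N)\cong\mathcal T_a(A,N_a).\tag{2.1}$$
Its inverse sends $g$ to the morphism with components $g$ and $n_{ba}\circ F_{ba}g$. Both assertions follow.

(3) By (2.1) there is a canonical deflation $\Phi(\bigoplus_bM_b)\to M$. If $M_b=0$ for $b<a$, its kernel vanishes in all components $b\le a$. So every object has an $(n-1)$st syzygy of the form $S_nB=\bar B$, which is projective.

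(4) Let $M\ne0$ be projective, let $a$ be least with $M_a\neq0$, and put $A=M_a$. Let $u\colon\bar A\to M$ have $u_a=1$. Lift the projection $M\to S_aA$ through the deflation $\bar A\to S_aA$ to obtain $v\colon M\to\bar A$.

By (2.1), $vu=1$. Hence $M\cong\bar A\oplus\ker v$, where $\ker v$ is projective and vanishes in components $\le a$. Induction proves the first assertion. For the second, an isomorphism $\bar P\to\bar X$ lifts to an isomorphism by (1) and (2).

(5) Each $r_as$ is isomorphic to the direct sum of an identity and a zero morphism. So $r_a$ sends the triangle to a direct sum of trivial triangles, for which the assertion is clear. ∎

**Lemma 5.** *Let $A\in\mathcal T_a$ and $B\in\mathcal T_c$. If $c\le a$, then $\operatorname{Ext}^2(S_aA,S_cB)=0$. If $a<c$, this group is the middle cohomology of $\mathcal T_c(-,B)$ applied to $(*)$. Consequently, conditions 5 and 6 of Theorem 1 are equivalent.*

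*Proof.* Use the normalized bar complex
$$P_0=A,\qquad P_p=\bigoplus_{a<a_1<\dots<a_p}r_{a_p}\cdots r_{a_1}A\in\mathcal P.$$
Its differential is the alternating sum of the counits deleting one $r_{a_i}$.

For $b<a$ the complex $r_bP_\bullet$ is zero, and $r_aP_\bullet$ is $A$ in degree zero. For $b>a$, the summands with all indices smaller than $b$ form a subcomplex of $r_bP_\bullet$. The remaining nonzero summands have last index $b$, and deleting that index is an isomorphism. Thus $r_bP_\bullet$ is the cone of an isomorphism of complexes, and is contractible.

It follows that $\bar P_\bullet$ is a projective resolution of $S_aA$. By (2.1), applying $\mathcal C(-,S_cB)$ retains in positive degrees only the summands with $a_p=c$. Degrees $1,2,3$ give $\mathcal T_c(-,B)$ applied to $(*)$, up to signs.

Finally, each $M$ has a finite filtration by inflations with factors $S_aM_a$. So $\operatorname{Ext}^2$ vanishes identically if and only if it vanishes on all pairs $(S_aA,S_cB)$. ∎

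## 3. Proof of Theorem 2

### 3.1. The categories $\mathcal C_k$

For $k\ge1$, a *$k$-stage* $\mathbf X$ over $M\in\mathcal C$ consists of triangles
$$Q_i\xrightarrow{s_i}X_{i-1}\xrightarrow{x_i}X_i\xrightarrow{y_i}\Sigma Q_i\qquad(1\le i\le k)$$
with $X_0,Q_1,\dots,Q_k\in\mathcal P$, and deflations $\rho_i\colon\bar X_i\to M$ for $0\le i<k$. We require that:

* $\bar s_i$ maps $\bar Q_i$ by a deflation onto $\ker\rho_{i-1}$, for $1\le i\le k$;
* $\rho_i\bar x_i=\rho_{i-1}$, for $1\le i<k$.

Put $W_i=\Sigma\ker\bar s_i\subseteq\Sigma\bar Q_i$. Lemma 4(5) gives conflations
$$M\xrightarrow{\iota_i}\bar X_i\xrightarrow{\pi_i}W_i\qquad(1\le i\le k),\tag{3.1}$$
where $\bar x_i=\iota_i\rho_{i-1}$ and $\pi_i$ is induced by $\bar y_i$.

The second requirement says that $\rho_i\iota_i=1$. By Lemma 4(2) and (3), every retraction of $\iota_k$ occurs as $\rho_k$ in some $(k+1)$-stage extending $\mathbf X$.

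A *map of stages* $\varphi\colon\mathbf X\to\mathbf X'$ over $f\colon M\to M'$ consists of morphisms of triangles $(q_i,\varphi_{i-1},\varphi_i)$, for $1\le i\le k$, such that
$$\rho'_i\bar\varphi_i=f\rho_i\qquad(0\le i<k).$$
It induces a morphism $(f,\bar\varphi_k,w)$ between the $k$th conflations (3.1). Here $w$ is the restriction of $\Sigma\bar q_k$.

Let $\mathcal C_k$ have the $k$-stages as objects. Its morphisms are those morphisms $f$ of $\mathcal C$ over which a map of stages exists. This is an additive category, and truncation $\mathcal C_{k+1}\to\mathcal C_k$ is faithful.

We use two elementary operations.

**Extension.** If $\rho'_{i-1}\bar\varphi_{i-1}=f\rho_{i-1}$, then $\varphi_{i-1}$ extends to a morphism of the $i$th triangles. Indeed, $\bar\varphi_{i-1}\bar s_i$ lands in $\ker\rho'_{i-1}$. Lemma 4(2) gives $q_i$ with $s_i'q_i=\varphi_{i-1}s_i$, and (TR3) gives $\varphi_i$.

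**Correction.** For any $h\colon\Sigma Q_i\to X'_{i-1}$, replacing $\varphi_i$ by $\varphi_i-x_i'hy_i$ gives another morphism of the $i$th triangles. This holds because $y_ix_i=0$ and $y_i'x_i'=0$.

Every $M$ has a $1$-stage. Any $f$ lifts to some $\varphi_0$ by projectivity, and then to a map of $1$-stages by extension. Hence $\mathcal C_1\to\mathcal C$ is an equivalence.

For $1\le i<k$, the morphism $\pi_i$ identifies $\ker\rho_i$ with $W_i$. Splicing therefore gives an exact sequence
$$0\to W_k\to\Sigma\bar Q_k\to\Sigma^2\bar Q_{k-1}\to\dots\to\Sigma^k\bar Q_1\to\Sigma^k\bar X_0\to\Sigma^kM\to0,$$
natural for maps of stages. Thus $W_k$ is a $(k+1)$st syzygy of $\Sigma^kM$, and
$$\begin{aligned}E_k(M,N)&=\operatorname{coker}\bigl(\mathcal C(\Sigma\bar Q_k,N)\to\mathcal C(W_k,N)\bigr),\\ \operatorname{Ext}^{k+2}(\Sigma^kM,N)&=\operatorname{Ext}^1(W_k,N).\end{aligned}\tag{3.2}$$
Under these identifications, precomposition with $w$ is the action of $f$.

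### 3.2. The functors $\Phi_k$

A *$k$-skeleton* of $X\in\mathcal T$ is a $k$-stage over $\bar X$ together with morphisms $z_i\colon X_i\to X$, for $0\le i\le k$. We require $z_ix_i=z_{i-1}$ for $i\ge1$, and $\bar z_i=\rho_i$ for $i<k$. It follows that $\bar z_k\iota_k=1$.

Skeleta exist. Start with $z_0$ such that $\bar z_0$ is a deflation. Given $z_{i-1}$, choose $s_i$ covering $\ker\bar z_{i-1}$. Then $z_{i-1}s_i=0$ by Lemma 4(2), so $z_{i-1}$ extends to some $z_i$. The morphism $\bar z_i$ is a retraction of $\iota_i$, hence a deflation.

**Lemma 6.** *Let $\mathbf X$ be a $k$-stage, let $(\mathbf Y,z'_i)$ be a $k$-skeleton of $Y$, and let $g\colon X_k\to Y$. Then $f=\bar g\iota_k$ belongs to $\mathcal C_k(\mathbf X,\mathbf Y)$.*

*Proof.* Put $g_i=gx_k\cdots x_{i+1}$, so that $\bar g_i=f\rho_i$ for $i<k$. We construct morphisms of triangles with $z_i'\varphi_i=g_i$. For $i<k$, this equation implies the required identity $\rho_i'\bar\varphi_i=f\rho_i$.

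Projectivity gives $\varphi_0$. Given $\varphi_{i-1}$, choose $q_i$ and $\varphi_i$ by extension. Then $(z_i'\varphi_i-g_i)x_i=0$, so
$$z_i'\varphi_i-g_i=h'y_i$$
for some $h'\colon\Sigma Q_i\to Y$. By projectivity, $h'=z'_{i-1}h$ for some $h$. Correcting $\varphi_i$ by $h$ gives $z_i'\varphi_i=g_i$. ∎

Choose a $k$-skeleton $\Phi_kX$ of each $X$. For $u\colon X\to Y$, Lemma 6 with $g=uz_k$ shows that $\bar u$ is a morphism $\Phi_kX\to\Phi_kY$. This defines $\Phi_k$.

The same argument shows that $1_{\bar X}$ is an isomorphism between any two $k$-skeleta of $X$. So, up to canonical isomorphism, the $\Phi_k$ are independent of choices and compatible with truncation. Each has kernel $K$ and reflects isomorphisms.

### 3.3. Proof of part 1

**$\Phi_k$ is dense for $k\ge d-1$.** For any $k$-stage $\mathbf X$, the syzygy $W_k$ is projective. Choose a retraction $\rho_k$ of $\iota_k$. By Lemma 4(4), we can extend $\mathbf X$ so that $\bar s_{k+1}$ is an isomorphism onto $\ker\rho_k\cong W_k$.

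Then $W_{k+1}=0$, so $\iota_{k+1}$ identifies $M$ with $\bar X_{k+1}$. The morphisms $z_i=x_{k+1}\cdots x_{i+1}$ make $\mathbf X$ a $k$-skeleton of $X_{k+1}$.

**$\Phi_k$ is full for $k\ge d$.** In a skeleton of $X$, the object $\ker\rho_{k-1}$ is a shifted $k$th syzygy, hence projective. We may therefore choose the skeleton with $W_k=0$. Then $\bar z_k=\iota_k^{-1}$, so $z_k$ is invertible.

Let $\varphi$ be a map over $f$ from this skeleton to a skeleton $(\mathbf Y,z_i')$. Then
$$\Phi(z_k'\varphi_kz_k^{-1})=\bar z_k'\bar\varphi_k\iota_k=\bar z_k'\iota_k'f=f.$$

So $\Phi_m$ is an epivalence, and $m\le n-1$ by Lemma 4(3). The next lemma gives $K^{m+1}=0$.

**Lemma 7.** *If $\Phi_k$ is full, then $K^{k+1}=0$.*

*Proof.* Take a $k$-skeleton of $X$. The usual ghost argument [C] shows that $K^{i+1}(X_i,-)=0$. For $i=0$ this is Lemma 4(2). Inductively, a morphism in $K^i$ out of $X_i$ vanishes on $X_{i-1}$. It therefore factors through $\Sigma Q_i\in\mathcal P$, and is killed by any further morphism in $K$.

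Apply Lemma 6 with $Y=X_k$ and $g=1$. Fullness gives $t\colon X\to X_k$ with $\bar t=\iota_k$. Since $\Phi(z_kt)=1$, the morphism $z_kt$ is invertible. Thus $X$ is a retract of $X_k$, and $K^{k+1}(X,-)=0$. ∎

### 3.4. Proof of part 2

The obstruction class of $\mathbf X$ is the class of its $k$th conflation (3.1), viewed in $\operatorname{Ext}^{k+2}(\Sigma^kM,M)$ by (3.2).

For each $\mathbf X\in\mathcal C_k^0$, choose a splitting $\bar X_k=M\oplus W_k$. A map of stages over $f$ then has the form
$$\bar\varphi_k=\begin{pmatrix}f&o(\varphi)\\0&w\end{pmatrix},\qquad o(\varphi)\colon W_k\to M'.$$
The class $[o(\varphi)]\in E_k(M,M')$ is additive in $\varphi$. If $\psi$ is a composable map over $g$, matrix multiplication gives
$$[o(\psi\varphi)]=g\,[o(\varphi)]+[o(\psi)]\,f.$$
Consequently, the classes $[o(\varphi)]$ of maps over zero form a subbimodule $I_k$ of $E_k$ on $\mathcal C_k^0$. Put $D_k=E_k/I_k$. Then $\kappa_k(f)=[o(\varphi)]$ is a well-defined derivation with values in $D_k$.

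The retractions of $\iota_k$ are the morphisms $(1,-\alpha)$ with $\alpha\colon W_k\to M$. Send a $(k+1)$-stage with truncation $\mathbf X$ and $\rho_k=(1,-\alpha)$ to the pair $(\mathbf X,[\alpha])$. Every object of $\operatorname{Tw}(\mathcal C_k^0,D_k,\kappa_k)$ arises in this way.

It remains to compare morphisms. By extension, $f$ is a morphism between two $(k+1)$-stages exactly when some map $\varphi$ of their truncations over $f$ satisfies $\rho_k'\bar\varphi_k=f\rho_k$. In matrix form, this equation is
$$o(\varphi)=\alpha'w-f\alpha.\tag{3.3}$$
It implies $\kappa_k(f)=[\alpha']f-f[\alpha]$.

Conversely, suppose $f$ is a morphism of $\mathcal C_k$ with $\kappa_k(f)=[\alpha']f-f[\alpha]$. Choose $\varphi$ over $f$. After adding a map over zero, we may assume that (3.3) holds in $E_k(M,M')$.

By (3.2), the morphism $o(\varphi)-\alpha'w+f\alpha$ is then the restriction of some $h'\colon\Sigma\bar Q_k\to M'$. Write $h'=\rho'_{k-1}\bar h$ by projectivity. Since
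$$\Phi(x_k'hy_k)=\iota_k'\circ h'|_{W_k}\circ\pi_k,$$
correcting $\varphi_k$ by $h$ leaves $f$ and $w$ unchanged and makes (3.3) hold. This proves the equivalence.

If $k=1$ and $\varphi$ lies over zero, then $\Phi(\varphi_1x_1)=0$. Since $X_0\in\mathcal P$, we get $\varphi_1x_1=0$. So $\varphi_1$ factors through $y_1$, and $[o(\varphi)]=0$. Hence $D_1=E_1$.

Finally, suppose $d\le2$. By §3.3, $\Phi_1$ is dense and $\Phi_2$ is an epivalence. Also $\mathcal C_1^0=\mathcal C_1$. Choosing one $1$-stage over each $M$ identifies $\mathcal C$ with an equivalent full subcategory of $\mathcal C_1$. Restricting to it gives an equivalent twist, because $\delta$ can be transported along an isomorphism $f$ to $(\kappa_1(f)+f\delta)f^{-1}$. This proves the last assertion of Theorem 2. ∎

## 4. Proof of Theorem 1

Lemma 5 gives $5\Leftrightarrow6$. Theorem 2 gives $5\Rightarrow1$ and $5\Rightarrow4$. We have $1\Rightarrow2\Rightarrow3$, since $\Phi$ reflects isomorphisms.

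It remains to show that if condition 6 fails, then both 3 and 4 fail. Choose $a<c$ for which it fails, with $c-a$ minimal.

**Step 1: reduction to $a=1$ and $c=n$.** Let $\mathcal T'$ be the triangulated subcategory generated by $\mathcal T_a,\dots,\mathcal T_c$. These subcategories stratify $\mathcal T'$, with the same gluing functors. Extension by zero identifies the comma category of $\mathcal T'$ with a full subcategory of $\mathcal C$. Let $\Phi'$ be its comparison functor.

Let $\mathcal R$ be the triangulated subcategory generated by $\mathcal T_{c+1},\dots,\mathcal T_n$. Starting from $X\in\mathcal T'$, take successively the cones of the counits $\varepsilon_{c+1},\dots,\varepsilon_n$. This gives a morphism $X\to\tau X$ with cone in $\mathcal R$. By (R2), it induces isomorphisms under $r_b$ for $b\le c$, and $r_b\tau X=0$ for $b>c$.

Since $\mathcal T(\mathcal T',\mathcal R)=0$ and $\mathcal T(\mathcal R,\tau Y)=0$, we have
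$$\mathcal T(X,Y)\cong\mathcal T(X,\tau Y)\cong\mathcal T(\tau X,\tau Y)\qquad(X,Y\in\mathcal T').$$
So $\tau\colon\mathcal T'\to\mathcal T$ is a fully faithful functor with $\Phi\tau\cong\Phi'$. Failure of 3 or 4 for $\mathcal T'$ therefore implies the same failure for $\mathcal T$. We may assume $a=1$ and $c=n$.

By minimality and Lemma 5, every object with first component zero has projective dimension at most one. Every object has a syzygy with first component zero, so $d\le2$. By Theorem 2, $\Phi$ is dense and lifts to an epivalence
$$\Phi_2\colon\mathcal T\to\operatorname{Tw}(\mathcal C,E_1,\kappa).$$
Choose $A\in\mathcal T_1$ and $B\in\mathcal T_n$ with $\operatorname{Ext}^2(S_1A,S_nB)\ne0$, and choose $X$ with $\bar X\cong S_1A$. Recall that $\bar B=S_nB$.

**Step 2: condition 4 fails.** Lift the deflation $\bar A\to S_1A$ to a morphism $A\to X$. Form triangles
$$X'\xrightarrow{u}A\to X\xrightarrow{v}\Sigma X',\qquad X''\xrightarrow{u'}P\to X'\xrightarrow{v'}\Sigma X'',$$
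where $P\in\mathcal P$ and $\bar P\to\bar X'$ is a deflation. By Lemma 4(5), both $v$ and $v'$ lie in $K$, and
$$0\to\bar X''\to\bar P\to\bar A\to\bar X\to0$$
is exact. Since $d\le2$, Lemma 4(4) gives $X''\in\mathcal P$.

As $\operatorname{Ext}^2(\bar X,\bar B)\ne0$, some $g\colon X''\to B$ does not factor through $u'$. Therefore $h=\Sigma g\circ v'\colon X'\to\Sigma B$ is a nonzero morphism in $K$.

By (R2), $\mathcal T(A,\Sigma B)=0$, so $h$ does not factor through $u$. Hence $\Sigma h\circ v$ is a nonzero morphism in $K^2$.

**Step 3: condition 3 fails.** Put $M=\Sigma^{-1}\bar X$ and $N=\bar B$, and choose $0\ne\xi\in E_1(M,N)$.

Lemma 5 gives $E_1(M,M)=E_1(N,N)=0$. Since $\Phi_2$ is full, all endomorphisms of $M$ and $N$ lift to $\Sigma^{-1}X$ and $B$, respectively. Also $\mathcal C(M,N)=\mathcal C(N,M)=0$. So every endomorphism of $M\oplus N$ lifts to $Y=\Sigma^{-1}X\oplus B$.

Writing $\Phi_2Y=(M\oplus N,\delta)$, we obtain
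$$\kappa(f)=\delta f-f\delta\qquad\text{for all }f\in\operatorname{End}(M\oplus N).$$
Choose $Z$ with $\Phi_2Z\cong(M\oplus N,\delta+\xi)$. Then $\Phi Y\cong\Phi Z$.

An isomorphism $Y\cong Z$ would give an automorphism $f$ of $M\oplus N$ with $\kappa(f)=(\delta+\xi)f-f\delta$. This forces $\xi f=0$, hence $\xi=0$, a contradiction. ∎

As an illustration, we determine the finite posets over which a coherent diagram is determined by its underlying homotopy commutative diagram. The sufficiency of the condition below is the familiar case of a free indexing category.

**Corollary 8.** *Let $\mathcal D$ be any nonzero stable $\infty$-category and $I$ a finite poset. The functor*
$$\mathrm h\operatorname{Fun}(I,\mathcal D)\to\operatorname{Fun}(I,\mathrm h\mathcal D)$$
*is injective on isomorphism classes if and only if every interval of $I$ is a chain. In that case it is an epivalence.*

*Proof.* The case $|I|\le1$ is trivial. Otherwise, number $I$ by a linear extension of its order $\prec$. Let $\mathcal T_a$ be the image of left Kan extension from $a$, so that $r_a$ is evaluation at $a$. Then $F_{ba}$ is the identity if $a\prec b$ and zero otherwise, and the displayed functor is $\Phi$.

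For $a\prec c$, the cokernel of $\partial$ in $(*)$ is $A^{\oplus p}$, where $p$ is the number of connected components of the open interval $(a,c)$. Condition 6 says that the codiagonal $A^{\oplus p}\to A$ is a split monomorphism. For $A\ne0$, this means $p\le1$.

This holds if all intervals are chains. Otherwise, take a minimal interval $[a,c]$ that is not a chain. Its interior has at least two maximal elements, and each interior element lies below exactly one of them. Hence $p\ge2$. ∎

## 5. Proof of Theorem 3

Each example is a bounded derived category generated by objects $G_1,\dots,G_n$ with the following properties: $\operatorname{Hom}^*(G_a,G_a)$ is a field $\Bbbk$ in degree zero, each $\operatorname{Hom}^*(G_a,X)$ is finite-dimensional over it, and $\operatorname{Hom}^*(G_a,G_b)=0$ for $a<b$.

Let $\mathcal T_a$ consist of the finite sums of shifts of $G_a$. These form a stratification, with $r_aX=\operatorname{Hom}^*(G_a,X)\otimes_\Bbbk G_a$.

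Identify each stratum with finite-dimensional graded vector spaces. Then $F_{ba}$ is tensoring with the bimodule $\operatorname{Hom}^*(G_b,G_a)$, and $\mu$ is composition. So the gluing data are determined by the graded ring
$$\Gamma=\operatorname{Hom}^*(G,G),\qquad G=\textstyle\bigoplus_aG_a,$$
with its $n$ idempotents. The category $\mathcal C$ consists of the finite-length graded right $\Gamma$-modules, and $\Phi=\operatorname{Hom}^*(G,-)$.

### Part 1

We use hereditary rings twisted by a derivation, of the kind studied by Dlab and Ringel [DR].

Let $\Bbbk=\mathbb Q(t)$. For $e\in\{0,1\}$, let $V_e$ be the $\Bbbk$-bimodule with left basis $u,v$ and right action
$$u\lambda=\lambda u,\qquad v\lambda=\lambda v+e\,\frac{d\lambda}{dt}\,u.$$
Put
$$\Lambda_e=\begin{pmatrix}\Bbbk&\Bbbk&V_e\\0&\Bbbk&\Bbbk\\0&0&\Bbbk\end{pmatrix},$$
where entries $\lambda$ and $\nu$ in positions $(1,2)$ and $(2,3)$ have product $\lambda\nu u$.

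This ring is artinian. Its indecomposable projective left modules satisfy
$$\operatorname{rad}P_1=0,\qquad\operatorname{rad}P_2\cong P_1,\qquad\operatorname{rad}P_3\cong P_2\oplus P_1,$$
so it is hereditary. Stratify $D^b(\Lambda_e\text{-mod})$ by the simple modules $G_a=P_a/\operatorname{rad}P_a$.

The ring $\Gamma$ is concentrated in degrees $0$ and $1$. Extensions between semisimple modules are killed by $\operatorname{rad}^2\Lambda_e=\Bbbk u$. Hence $\Gamma$ depends only on $\Lambda_e/\Bbbk u$, which is independent of $e$. The two stratifications thus have isomorphic gluing data.

Let $N$ be the $\Lambda_1$-module of columns with three entries in $\Bbbk$, on which $u$ acts as the identity and $v$ as $d/dt$. The other matrix entries act by multiplication. An endomorphism of $N$ is multiplication by a single scalar, and it must commute with $d/dt$. Therefore $\operatorname{End}(N)=\mathbb Q$.

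Suppose both derived categories admit epivalences to an additive category $\mathcal E$. The image of $N$ is nonzero, so by fullness its endomorphism ring is $\mathbb Q$. But $D^b(\Lambda_0\text{-mod})$ is $\mathbb Q(t)$-linear, so every endomorphism ring in $\mathcal E$ is a quotient of a $\mathbb Q(t)$-algebra. This gives a ring homomorphism $\mathbb Q(t)\to\mathbb Q$, which is impossible.

### Part 2

Take the bounded derived category of finite-dimensional representations of $4\to3\to2\to1$ in which the path of length three acts as zero. Let the $G_a$ be the simple representations.

We have $G_1=P_1$, and minimal projective resolutions
$$0\to P_{a-1}\to P_a\to G_a\to0\quad(a=2,3),\qquad 0\to P_1\to P_3\to P_4\to G_4\to0.$$
So the radical of $\Gamma$ has a basis consisting of one class in each $\operatorname{Ext}^1(G_{a+1},G_a)$ and a class $\zeta\in\operatorname{Ext}^2(G_4,G_1)$. All products of these classes vanish. Hence there is a two-dimensional graded $\Gamma$-module $M$ with $M_2=M_3=0$ on which $\zeta$ acts nontrivially.

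The morphism $\zeta\colon G_4\to\Sigma^2G_1$ factors through $\Sigma\operatorname{rad}P_4$, and $\operatorname{rad}P_4$ has composition factors $G_3$ and $G_2$. If $\Phi X\cong M$, then $\operatorname{Hom}^*(\operatorname{rad}P_4,X)=0$. So $\zeta$ acts as zero on $\Phi X$, a contradiction.

### Part 3

Take the bounded derived category of finite-dimensional representations of $1\to2\to\dots\to n$ in which all paths of length two act as zero. Let $G_a=P_a$ be the indecomposable projectives. Then $\Phi$ is total cohomology.

Let $L_a$ be the simple top of $P_a$. The connecting morphisms of the sequences
$$0\to L_{a+1}\to P_a\to L_a\to0\qquad(1\le a<n)$$
lie in $K$. These sequences splice to the minimal projective resolution of $L_1$, so their Yoneda product is nonzero in $\operatorname{Ext}^{n-1}(L_1,L_n)$.

Thus $K^{n-1}\ne0$. By Lemma 7, $\Phi_k$ is not full for $k<n-1$. ∎
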